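# Consistency first: a short proof of the Maurer–Cartan/scattering correspondence for holomorphic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fantini, extending work of Chan, Leung and Ma, showed that two non-parallel walls in the extended tropical vertex group determine a deformation of a holomorphic pair whose limit as $\hbar\to0$ is a consistent scattering diagram. We give a short proof, with no trees and no counting of powers of $\hbar$ on the scattered rays. We prove consistency before proving that any limit exists. One explicit solution of a linear ODE then gives the limits, and in fact the whole expansion in $\hbar$. We also give a short proof of Fantini's comparison with 2d-4d wall-crossing.

## 1. Known results and what is new

Kontsevich and Soibelman [KS] proved algebraically that two crossing walls have a unique consistent completion; see also [GPS]. Following a proposal of Fukaya [Fu], Chan, Leung and Ma [CLM] obtained this completion as the semiclassical limit of a solution of the Kodaira–Spencer Maurer–Cartan equation. Fantini extended this to pairs $(\check X,E)$, where $\check X$ is a semi-flat complex surface and $E$ is a holomorphically trivial bundle.

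**Theorem** ([F, Theorems 1.1 and 1.2]). *Let $\mathfrak D$ consist of two non-parallel walls with values in the extended tropical vertex group $\tilde{\mathbb V}$. There is an associated solution $\Phi$ of the Maurer–Cartan equation of $(\check X,E)$ whose asymptotic behaviour as $\hbar\to0$ uniquely defines a scattering diagram $\mathfrak D_\infty$ with values in $\tilde{\mathbb V}$. The diagram $\mathfrak D_\infty$ is consistent.*

The proofs in [CLM], [F] and [F2] share one plan:

1. Filter forms by their order of "asymptotic support", and prove product and integration estimates for this filtration.
2. Expand $\Phi$ over labelled ribbon trees and isolate the leading trees.
3. Estimate a gauge transformation for every ray, to show that its jump has a limit.
4. Deduce consistency by a monodromy argument.

Leung, Ma and Young [LMY] give a version for abstract graded Lie algebras. It also uses the filtration and the trees, and it works in a leading-order quotient rather than in the Kodaira–Spencer algebra. I know of no earlier proof that avoids this machinery.

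**What is new.** We do step 4 first, and it makes steps 1–3 unnecessary. The monodromy argument works for $\hbar$-dependent jumps, even if they are only known to grow at most polynomially in $1/\hbar$. It expresses the jumps across all scattered rays in terms of the two initial jumps, and these can be computed in closed form.

This proves the theorem for the same Gaussian input, Kuranishi recursion and normalised gauges as in [F]. It also gives more. Up to exponentially small errors, each Taylor coefficient of each jump is a polynomial in $\sqrt\hbar$, determined by explicit formulas, and the resulting diagram is consistent for every $\hbar$.

Section 3 contains the whole proof. It uses no result of the papers above, not even the existence theorem of [KS]. Section 4 proves the remaining main result of [F], its Theorem 1.3.

**Borrowed ideas.** The Gaussian input, the homotopy, the use of exponentially small errors and the monodromy argument are from [CLM]. The induction in Step 5 is the uniqueness argument for ordered factorisations in [KS]. Flat sections of the deformed differential are used to study wall-crossing in [LMY]. The words "moderate" and "negligible" are Colombeau's.

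## 2. Setting and statement

### The differential graded Lie algebra

The problem is local on the base. We work on $\mathbb R^2$, with the walls crossing at $0$, and the results restrict to a smaller chart.

Let $\Lambda=\mathbb Z^2$ and $\check X=\mathbb R^2_x\times(\mathbb R^2/\Lambda)_y$, with holomorphic coordinates $\zeta_j=2\pi(x_j/\hbar-iy_j)$, where $0<\hbar\le1$. Let $E=\mathcal O^{\oplus r}$. Put $w^m=e^{m\cdot\zeta}$ and $\partial_n=\sum_j n_j\,\partial/\partial\zeta_j$. We call $m\in\Lambda$ the *mode* of $w^m$.

Identify $dx_j$ with the $(0,1)$-form $\bar\partial x_j$. For a form $\alpha$ on the base,

$$
\bar\partial(\alpha w^m)=(d\alpha)\,w^m,\qquad
\partial_n(\alpha w^m)=\Big(\langle m,n\rangle\,\alpha+\frac{\hbar}{4\pi}\,n\cdot\nabla\alpha\Big)w^m. \tag{1}
$$

We therefore write $d$ for $\bar\partial$.

The Kodaira–Spencer algebra of $(\check X,E)$ consists of $(0,\bullet)$-forms with values in operators $A+v$ on $E$, where $A$ is a matrix and $v$ is a $(1,0)$ vector field. It acts on $E$-valued forms. Its bracket is the graded commutator and its differential is $[d,\cdot\,]$.

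In [CS] and [F] the same operators are written as $A'+v\lrcorner\nabla^E$, using the Chern connection of a metric $h$. Thus $A'=A-v\lrcorner h^{-1}\partial h$. For the fibrewise constant metrics of [F], this change of variables preserves modes and is the identity plus $O(\hbar)$, by (1). It affects none of the limits below, so we need no metric. (It accounts for the correction to the input in [F, Proposition 3.11].)

### Moderate and negligible forms

A family of smooth forms depending on $\hbar$ is:

- *moderate* if, on each compact set, each derivative is $O(\hbar^{-N})$ for some $N$;
- *negligible* if, on each compact set, there is $\delta>0$ such that each derivative is $O(e^{-\delta/\hbar})$.

Derivatives of order zero are included. Write $\alpha\approx\beta$ if $\alpha-\beta$ is negligible. We use three elementary rules.

**(R1)** Both notions are local and are preserved by sums, products and derivatives. A moderate form times a negligible form is negligible.

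**(R2)** Integrating a moderate form along a smooth, $\hbar$-independent family of compact paths gives a moderate form. The result is negligible where the paths stay in an open set on which the integrand is negligible. To see this, differentiate under the integral.

**(R3)** If $F$ is a function with $dF\approx0$ on a connected open set containing $p$, then $F\approx F(p)$ there. This follows from (R2) and a chain of discs.

Fix linearly independent, positively oriented $m_1,m_2\in\Lambda$. Let $L^\bullet(V)$ be the space of power series in $t$, without constant term, whose coefficients are finite sums of terms

$$
\alpha\,w^m(A+\partial_n),\qquad 0\ne m\in\mathbb Z_{\ge0}m_1+\mathbb Z_{\ge0}m_2,\quad A\in\mathfrak{gl}_r(\mathbb C),\quad n\in\mathbb C^2,
$$

where $\alpha$ is a moderate form on $V$. All estimates are meant coefficient by coefficient. By (1) and (R1), $L^\bullet(V)$ is a dg Lie algebra, and its negligible elements form a dg ideal.

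The group $\exp L^0(V)$ acts by $d+g*\Psi=g(d+\Psi)g^{-1}$. In particular,

$$
e^\varphi*0=-\frac{e^{\operatorname{ad}\varphi}-1}{\operatorname{ad}\varphi}\,d\varphi, \tag{2}
$$

and this element solves the Maurer–Cartan equation. The group law and the action respect $\approx$, because each coefficient of $t$ involves only finitely many brackets.

Call an element of $L^0$ a *constant* if its functions $\alpha$ are independent of $x$. They may depend on $\hbar$. The constants form a Lie algebra, with

$$
[w^m(A+\partial_n),\,w^{m'}(A'+\partial_{n'})]
=w^{m+m'}\big([A,A']+\langle m',n\rangle(A'+\partial_{n'})-\langle m,n'\rangle(A+\partial_n)\big).
$$

This bracket preserves the condition $\langle m,n\rangle=0$. Let $\mathfrak h$ consist of the $\hbar$-independent constants all of whose terms satisfy this condition. It is the part of the ($t$-adically completed) Lie algebra of $\tilde{\mathbb V}$ with modes in our cone. Define $\mathfrak h[\sqrt\hbar]$ in the same way, but allow each $\alpha$ to be a polynomial in $\sqrt\hbar$.

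### Walls

A *direction* $a$ is a rational ray from $0$ in the cone spanned by $m_1,m_2$. The two boundary directions are called $1$ and $2$, and the others are *interior*. A subscript $a$, as in $\Psi_a$ or $\mathfrak h_a$, denotes the part with modes on $a$.

Let $P_i=\mathbb Rm_i$ for $i=1,2$. For interior $a$, let $P_a$ be the closed ray $a$. Any two of these walls meet only at $0$.

Fix a base point $q\in\mathbb R_{<0}m_1+\mathbb R_{<0}m_2$, with polar angle $\vartheta_0$. Put $V_1=V_2=\mathbb R^2$. For interior $a$, let $V_a$ be the sector $\vartheta_0-\epsilon<\vartheta<\vartheta_0+2\pi$ in the universal cover of $\mathbb R^2\setminus0$, with $\epsilon>0$ small, as in [F]. In every case $V_a\setminus P_a$ has two components, $V_a^-\ni q$ and $V_a^+$.

A *scattering diagram* assigns a factor $\theta_a\in\exp\mathfrak h_a$ to each $P_a$, with only finitely many nontrivial modulo each $t^N$. A path picks up $\theta_a$ when it crosses $P_a$ from $-$ to $+$, and $\theta_a^{-1}$ when it crosses the other way. Later factors are written on the left. (The other usual conventions amount to inverting factors.) The diagram is *consistent* if the product is $1$ for every generic loop in $\mathbb R^2\setminus0$.

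### The solution

Let $\mathfrak D$ consist of the lines $P_1,P_2$, with factors given by

$$
\log\theta_i=\xi_i=A_i+f_i\,\partial_{n_i}\in\mathfrak h_i .
$$

Here $n_i\neq0$ satisfies $\langle m_i,n_i\rangle=0$, and $A_i$ and $f_i$ are matrix and scalar series in $t$ and $w^{m_i}$. Let $u_i$ be a linear function that vanishes on $P_i$ and has $u_i(q)<0$. The Gaussian input is

$$
\Pi=\Pi_1+\Pi_2,\qquad \Pi_i=-\rho(u_i)\,du_i\;\xi_i,\qquad \rho(u)=\frac{e^{-u^2/\hbar}}{\sqrt{\pi\hbar}} .
$$

For each direction $a$, choose any affine coordinates $(s,u)$ in which the ray $a$ is $\{u=0,\ s\ge s_0\}$ with $s_0>0$. On the coefficients of modes on $a$, define

$$
H\big(F(s,u)\,ds\wedge du\big)=\Big(\int_0^sF(s',u)\,ds'\Big)\,du .
$$

This is the homotopy of [F, Definition 4.1], where the line $s=0$ is taken through $q$. We apply it in the holomorphic frame of $E$, so that $dH=\mathrm{id}$ holds exactly on 2-forms.

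Kuranishi's equation

$$
\Phi=\Pi-\tfrac12H[\Phi,\Phi] \tag{3}
$$

determines $\Phi$ order by order in $t$. By (R1) and (R2), $\Phi\in L^1(\mathbb R^2)$. Since $d\Pi=0$, applying $d$ to (3) gives the Maurer–Cartan equation

$$
d\Phi+\tfrac12[\Phi,\Phi]=0. \tag{4}
$$

**Theorem A.** *Let $\Phi=\sum_a\Phi_a$ be the solution of* (3).

1. *We have $\Phi_a\approx0$ off $P_a$. There is $\varphi_a\in L^0(V_a)$, unique up to $\approx$, with $\varphi_a(q)=0$ and $e^{\varphi_a}*0\approx\Phi_a$.*

2. *There is a unique $\eta_a\in\mathfrak h_a[\sqrt\hbar]$ such that*
$$\varphi_a\approx0\ \text{ on }V_a^-,\qquad \varphi_a\approx\eta_a\ \text{ on }V_a^+.$$

3. *For the initial walls, $\eta_i=\lambda_i\xi_i$, where*
$$\lambda_i=\sum_{j\ge0}\frac{\big(\kappa_if_i\sqrt{\hbar/\pi}\,\big)^j}{\sqrt{j+1}},\qquad \kappa_i=\frac{n_i\cdot\nabla u_i}{4\pi}.$$

4. *The diagram $\{(P_a,e^{\eta_a})\}$ is consistent for every $\hbar\ge0$. It is the only consistent diagram on these walls with initial factors $e^{\eta_1},e^{\eta_2}$.*

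**Theorem A contains Fantini's theorem.** By part 2, the normalised gauge $\varphi_a$ is exponentially small on one side of $P_a$. On the other side it equals $\eta_a|_{\hbar=0}+O(\sqrt\hbar)$, locally uniformly with all derivatives. The diagram $\mathfrak D_\infty$ of [F] is defined by these leading terms:

$$\log\theta_a=\eta_a|_{\hbar=0}\in\mathfrak h_a .$$

It contains $\mathfrak D$ by part 3. By part 4 it is consistent and independent of the choices of $q$, $u_i$ and $H$.

As in [CLM], the gauge equation in part 1 is taken modulo negligible terms. This is the accuracy to which $\Phi_a$ solves the Maurer–Cartan equation, both here and in [F].

## 3. Proof of Theorem A

### Step 1. Support

A mode on the boundary of the cone can only be a sum of modes in the same direction. Hence $\Phi_i=\Pi_i-\frac12H[\Phi_i,\Phi_i]$. Since $du_i\wedge du_i=0$, we have $[\Pi_i,\Pi_i]=0$. So $\Phi_i=\Pi_i$, which is negligible off $P_i$.

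For interior $a$, we prove that $\Phi_a\approx0$ off $P_a$ by induction on the order in $t$, for all $a$ at once. We have

$$
[\Phi,\Phi]_a=[\Phi_a,\Phi_a]+\sum_{b\ne b'}[\Phi_b,\Phi_{b'}]_a ,
$$

and the coefficient of $t^k$ on the right involves only lower coefficients of $\Phi$. By induction, the first term is negligible off $P_a$, and each other term is negligible off $P_b\cap P_{b'}=\{0\}$. If $(s,u)\notin P_a$, the segment from $(0,u)$ to $(s,u)$ misses $P_a$. So (3) and (R2) complete the induction.

The terms with $b\ne b'$ are negligible off $0$, and they are absent for $a=1,2$. The $a$-part of (4) therefore gives, for every $a$,

$$
d\Phi_a+\tfrac12[\Phi_a,\Phi_a]\approx0\quad\text{on }V_a. \tag{5}
$$

### Step 2. Gauges

The following is the usual non-abelian Poincaré lemma, with $\approx$ in place of equality.

**Lemma.**

(a) *Let $V$ be one of the $V_a$, and let $\Psi\in L^1(V)$ satisfy $d\Psi+\frac12[\Psi,\Psi]\approx0$. There is $\varphi\in L^0(V)$, unique up to $\approx$, with $\varphi(q)=0$ and $e^\varphi*0\approx\Psi$. If all modes of $\Psi$ lie in one direction, $\varphi$ can be chosen with all modes in that direction.*

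(b) *If $g*0\approx g'*0$ on a connected open set, then $g'\approx g\,e^c$ there, for some constant $c$.*

*Proof.* (a) The set $V$ is convex in linear or in polar coordinates. Let $K$ be the Poincaré operator that integrates along segments from $q$ in these coordinates. For a 1-form $\beta$, we have $\beta=dK\beta+Kd\beta$ and $(K\beta)(q)=0$.

Start with $\varphi=0$. Suppose that $e^\varphi*0\approx\Psi$ modulo $t^k$, and let $\beta$ be the coefficient of $t^k$ in $\Psi-e^\varphi*0$. Subtracting the two Maurer–Cartan equations at order $t^k$ gives $d\beta\approx0$. Hence $\beta\approx dK\beta$ by (R2). By (2), replacing $\varphi$ with $\varphi-t^kK\beta$ gives agreement modulo $t^{k+1}$. This proves existence and the claim about modes.

Suppose two solutions agree up to $\approx$ modulo $t^k$. By (2), the difference $F$ of their coefficients of $t^k$ has $dF\approx0$. Also $F(q)=0$, so $F\approx0$ by (R3). This proves uniqueness.

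(b) Write $g^{-1}g'=e^\psi$, so that $e^\psi*0\approx0$. The series in $\operatorname{ad}\psi$ in (2) is invertible, so $d\psi\approx0$. Now apply (R3). ∎

By (5), the Lemma gives $\varphi_a$. This proves part 1.

On $V_a^\pm$ we have $\Phi_a\approx0$. By (b), $\varphi_a$ is constant on each side, up to $\approx$. On $V_a^-$ the constant is $\varphi_a(q)=0$. Call the constant on $V_a^+$ the *jump* $\eta_a$. So far we know only that $\eta_a$ is a moderate constant with modes on $a$.

### Step 3. The jumps are consistent

Apply (a) to $\Phi$ on all of $\mathbb R^2$, to obtain $g$ with $g*0\approx\Phi$. Work modulo $t^N$, so that only finitely many $\Phi_a$ are nonzero. Their walls, together with $P_1$ and $P_2$, cut the plane into open chambers. On each chamber $C$ we have $\Phi\approx0$, so $g\approx g_C$ for a constant group element $g_C$.

Let $C^-$ and $C^+$ be the chambers on the negative and positive sides of an open half-line of $P_a\setminus0$. On the union of these two chambers and the half-line,

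$$g*0\approx\Phi\approx\Phi_a\approx e^{\varphi_a}*0 .$$

By (b), $g\approx e^{\varphi_a}e^c$ on this union. Restricting to $C^-$ and to $C^+$ gives

$$
g_{C^+}\approx e^{\eta_a}\,g_{C^-}.
$$

So the product of the factors $e^{\pm\eta_a}$ along any generic loop telescopes, and it is $\approx1$.

For the anticlockwise circle starting at $q$, this says that $e^{-\eta_1}e^{-\eta_2}\big(\prod e^{\eta_a}\big)e^{\eta_1}e^{\eta_2}\approx1$. Equivalently,

$$
\prod_{a\ \mathrm{interior}}e^{\eta_a}\ \approx\ e^{\eta_2}e^{\eta_1}e^{-\eta_2}e^{-\eta_1}, \tag{6}
$$

where directions nearer to $m_2$ stand further to the left. This holds modulo every $t^N$.

### Step 4. The two initial jumps

Fix $i\in\{1,2\}$, and drop the index from $u,n,A,f,\xi,\kappa$. Define

$$
\lambda(u)=\int_{-\infty}^u\frac{\rho}{1-\hbar\kappa f\rho}
=\sum_{j\ge0}(\hbar\kappa f)^j\int_{-\infty}^u\rho^{\,j+1}.
$$

The sum is finite at each order in $t$. The function $\lambda$ is moderate and satisfies

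$$\lambda'=\rho\,(1+\hbar\kappa f\lambda').$$

Gaussian tails are negligible, and $\int_{\mathbb R}\rho^{\,j+1}=(\pi\hbar)^{-j/2}(j+1)^{-1/2}$. Hence $\lambda\approx0$ on $u<0$, and $\lambda\approx\lambda_i$ on $u>0$.

For $\mu\in\Lambda$ and $\mathbf v\in\mathbb C^r$, put

$$
B=A+\langle\mu,n\rangle f,\qquad S=e^{\lambda(u)B}\,w^\mu\mathbf v .
$$

All modes of the section $S$ lie in $\mu+\mathbb Zm_i$. By (1), $\partial_n$ therefore acts on $S$ as $\langle\mu,n\rangle+\hbar\kappa\,\frac{d}{du}$, where $\frac d{du}$ differentiates the coefficients. So $\xi S=(1+\hbar\kappa f\lambda')BS$, and

$$
(d+\Pi_i)S=\big(\lambda'-\rho\,(1+\hbar\kappa f\lambda')\big)BS\,du=0 .
$$

It follows that

$$d(e^{-\varphi_i}S)=e^{-\varphi_i}(d+e^{\varphi_i}*0)S\approx0\quad\text{on }\mathbb R^2 .$$

By (R3), $e^{-\varphi_i}S$ has constant coefficients up to $\approx$. On $u<0$ it is $\approx w^\mu\mathbf v$, so the same holds on $u>0$. There this says

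$$
e^{\eta_i}(w^\mu\mathbf v)\approx e^{\lambda_iB}w^\mu\mathbf v=e^{\lambda_i\xi}(w^\mu\mathbf v).
$$

The last equality holds because $\xi$ acts as $B$ on sections with constant coefficients and modes in $\mu+\mathbb Zm_i$.

Thus $e^{\eta_i}$ and $e^{\lambda_i\xi}$ agree up to $\approx$ on sections with constant coefficients, and so do their logarithms. The coefficients of a constant in $L^0$ can be read off from its values on the sections $\mathbf v$, $w^{(1,0)}\mathbf v$ and $w^{(0,1)}\mathbf v$. Therefore

$$
\eta_i\approx\lambda_i\xi_i\in\mathfrak h_i[\sqrt\hbar]. \tag{7}
$$

### Step 5. All other jumps

Work in the Lie algebra of constants modulo negligible constants. It contains $\mathfrak h[\sqrt\hbar]$ as a subalgebra, because a negligible polynomial in $\sqrt\hbar$ is zero. By (7), the logarithm $Z$ of the right side of (6) lies in this subalgebra.

Write a superscript $(k)$ for the term of order $t^k$. The Baker–Campbell–Hausdorff formula turns (6) into

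$$
\sum_{a\ \mathrm{interior}}\eta_a^{(k)}=Z^{(k)}+\big(\text{a Lie polynomial in the }\eta_b^{(l)}\text{ with }l<k\big). \tag{8}
$$

By induction on $k$, the right side lies in $\mathfrak h[\sqrt\hbar]$. The summands on the left have modes in different directions, so $\eta_a^{(k)}$ is the $a$-part of the right side. Hence each $\eta_a$ has a unique representative in $\mathfrak h_a[\sqrt\hbar]$. Together with (7), this proves parts 2 and 3.

With these representatives, the loop relations of Step 3 are exact identities between polynomials in $\sqrt\hbar$. They therefore hold for every $\hbar\ge0$. Finally, any consistent diagram on these walls satisfies the recursion (8), which determines its interior factors from its initial ones. This proves part 4. ∎

### Remarks

**Sharpness.** Part 3 gives $\eta_i=\xi_i+\kappa_i\sqrt{\hbar/2\pi}\,f_i\xi_i+O(\hbar)$, and $\kappa_i\ne0$. So the rate $O(\sqrt\hbar)$ cannot be improved when $f_i\neq0$. If $f_1=f_2=0$, the pure 2d case, every jump equals its limit up to an exponentially small error.

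**Commutativity.** For $r>1$ the wall algebras $\mathfrak h_a$ are not abelian. The proof does not need them to be.

**An example.** Let $\xi_1=-tw^{m_1}E_{12}$ and $\xi_2=f\partial_n$, where $E_{12}$ is an elementary matrix, $f=-\log(1-tw^{m_2})$ and $\langle m_1,n\rangle=-1$. The right side of (6) is $\exp\big((e^{-\lambda_2f}-1)\xi_1\big)$. At $\hbar=0$ this gives a single ray, with logarithm $t^2w^{m_1+m_2}E_{12}$. This agrees with Example 1 in [F, §5].

## 4. The comparison with 2d-4d wall-crossing

We recall the data of [GMN] as used in [F, §5], with charge lattice $\Gamma=\Lambda$.

A groupoid $\mathbb G$ has objects $o,1,\dots,r$. Its morphism sets $\Gamma_{ij}$ are $\Gamma$-torsors, and composition is written additively. The associative algebra $\mathbb C[\mathbb G]$ has a basis $X_b$ indexed by morphisms. Its product is $X_bX_{b'}=\sigma(b,b')X_{b+b'}$ if $b+b'$ is defined, and $0$ otherwise, where $\sigma=\pm1$ is the twisting function. For $\gamma\in\Gamma$, the element $X_\gamma$ is summed over all objects. These elements are central and span the twisted group ring $R=\mathbb C[\Gamma]$.

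Choose $e_i\in\Gamma_{io}$, with $e_o=0$. Write each $b\in\Gamma_{ij}$ as $e_i-e_j+m(b)$, with $m(b)\in\Gamma$. The assumption of [F] on the BPS spectrum is

$$\omega(\gamma,b)=\Omega(\gamma)\langle m(b),n_\gamma\rangle ,$$

where $n_\gamma$ is the primitive normal to $\gamma$. The wall-crossing automorphisms of types $S$ and $K$ are generated by the derivations

$$
\mathfrak d_b=[X_b,\cdot\,]\quad(b\in\Gamma_{ij},\ 1\le i\ne j\le r),\qquad
\mathfrak d_\gamma\colon X_{b'}\mapsto\omega(\gamma,b')X_\gamma X_{b'} .
$$

Let $\mathbf L_\Gamma$ be generated by these derivations under $R$-linear combinations and commutators. Let $\tilde{\mathbf L}$ be generated in the same way, over $\mathbb C[\Lambda]$, by the operators $w^{m(b)}E_{ij}$ and $\Omega(\gamma)w^\gamma\partial_{n_\gamma}$ on $\mathbb C[\Lambda]^r$. Their commutator is the bracket of constants displayed in Section 2. Commutators must be included to obtain Lie rings, since $[E_{12},E_{21}]$ is diagonal.

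Identify $R$ with $\mathbb C[\Lambda]$ by sending $X_{(1,0)},X_{(0,1)}$ to $w^{(1,0)},w^{(0,1)}$. Then $X_\gamma=\pm w^\gamma$.

**Theorem B** ([F, Theorem 1.3]). *There is a homomorphism of $R$-modules and of Lie rings $\Upsilon\colon\mathbf L_\Gamma\to\tilde{\mathbf L}$ with*

$$
\Upsilon(\mathfrak d_b)=\pm\,w^{m(b)}E_{ij},\qquad \Upsilon(\mathfrak d_\gamma)=\pm\,\Omega(\gamma)\,w^\gamma\partial_{n_\gamma}.
$$

*The signs are those in $X_bX_{e_j}=\pm w^{m(b)}X_{e_i}$ and in $X_\gamma=\pm w^\gamma$.*

These signs come from the twisting $\sigma$ and are left implicit in [F].

*Proof.* Let $M$ be the span of the $X_{b'}$ with $b'\in\Gamma_{ko}$ and $1\le k\le r$. It is a free $R$-module with basis $X_{e_1},\dots,X_{e_r}$, so $M=\mathbb C[\Lambda]^r$.

For $b\in\Gamma_{ij}$ with $i,j\ne o$, we have $MX_b=0$. So $\mathfrak d_b$ acts on $M$ as left multiplication by $X_b$, which is $\pm w^{m(b)}E_{ij}$. By the assumption on $\omega$, the derivation $\mathfrak d_\gamma$ acts on $M$ as $\Omega(\gamma)X_\gamma\partial_{n_\gamma}$.

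Thus $\mathbf L_\Gamma$ preserves $M$. Define $\Upsilon(D)=D|_M$. Restriction to an invariant submodule is $R$-linear and preserves commutators. ∎

## Appendix. A bound on the wall itself

In [F, Theorem 4.16] the error on the positive side of a wall is placed in a class $\mathcal W_0^0$, defined by the local bounds $\nabla^jF=O(\hbar^{-j/2})$. On the open sets $V_a^\pm$, Theorem A gives much more. One may also read that statement as asking for these bounds up to the wall, so we check that $\varphi_a$ satisfies them on all of $V_a$. Nothing above depends on this.

Say that $F$ has *type $P$* if, on each compact set and for some $\delta>0$,

$$|\nabla^jF|\le C_j\,\hbar^{-j/2}e^{-\delta\operatorname{dist}(x,P)^2/\hbar}\qquad\text{for all }j\ge0 .$$

Type $\mathbb R^2$ is the class $\mathcal W_0^0$, and negligible functions have every type. Each type is preserved by $\partial_n$ and by multiplication by functions of type $\mathbb R^2$. For $b\ne b'$, a product of types $P_b$ and $P_{b'}$ has type $\{0\}$, because $\operatorname{dist}(x,P_b)^2+\operatorname{dist}(x,P_{b'})^2$ is comparable to $|x|^2$.

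First we show that $\sqrt\hbar\,\Phi_a$ has type $P_a$. This is clear for $a=1,2$. Each $\Phi_a$ is a multiple of its own form $du$, so $[\Phi_a,\Phi_a]=0$. By induction on the order in $t$, $\hbar[\Phi,\Phi]$ therefore has type $\{0\}$. By (3), it suffices to show that if $F$ has type $\{0\}$, then $\hbar^{-1/2}\int_0^sF(s',u)\,ds'$ has type $P_a$.

On the segment of integration, $|s'-s_0|\ge\min\big(s_0,(s_0-s)_+\big)$. So, on compact sets, $(s'-s_0)^2+u^2$ is at least a positive constant times $\operatorname{dist}((s,u),P_a)^2$. Split the Gaussian bound for $F$ into two equal factors. One gives the required decay, and the other integrates to $O(\sqrt\hbar)$. Derivatives in $u$ pass under the integral, and a derivative in $s$ removes it. This proves the claim.

Next, (2) gives

$$d\varphi_a\approx-\frac{\operatorname{ad}\varphi_a}{e^{\operatorname{ad}\varphi_a}-1}\,\Phi_a .$$

If $\varphi_a$ has type $\mathbb R^2$ modulo $t^k$, it follows that $\sqrt\hbar\,d\varphi_a^{(k)}$ has type $P_a$. This bounds all derivatives of $\varphi_a^{(k)}$ of positive order. Integrating along short transversals to $P_a$ that start in $V_a^-$ bounds $\varphi_a^{(k)}$ itself near the wall. By induction, $\varphi_a$ has type $\mathbb R^2$. ∎
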